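\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Colour-biased Hamilton cycles in pseudorandom graphs]{Colour-biased Hamilton cycles in pseudorandom graphs with optimal error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behague, Chakraborti and Le\'on considered $r$-edge-coloured subgraphs of complete and random graphs that keep an $\alpha$-proportion of the edges at every vertex. For fixed $r$ and $\alpha\ge\frac12+\frac1{2r}$ they found a Hamilton cycle with $(1-o(1))k$ edges of one colour, where $k=\min\{(2\alpha-1)n,\frac{2\alpha n}{r},\frac{2n}{r+1}\}$.

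We extend this to pseudorandom graphs, including those of bounded degree, with error terms that are uniform in $r$ and $\alpha$. There is an absolute constant $C$ such that, for all $r\ge2$ and $\alpha\ge\frac12$, every $r$-edge-coloured spanning subgraph of an $(n,d,\lambda)$-graph ($\lambda\ge\sqrt d$) with minimum degree at least $\alpha d+C\lambda$ has a Hamilton cycle with at least $k-C(\lambda/d)^2n$ edges of one colour. For fixed $r$, neither $C\lambda$ nor $C(\lambda/d)^2n$ can be replaced by a term of smaller order. The same bounds, with $d=np$ and $\lambda=\sqrt{np}$, hold for random graphs from the hitting time of Hamiltonicity onwards.
\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem gives a Hamilton cycle in every graph on $n\ge3$ vertices with minimum degree at least $n/2$. One way to strengthen it is to colour the edges and ask for a cycle on which some colour is over-represented. Another is to replace the complete graph by a sparse host graph. This paper concerns both at once.

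\subsection{Colour bias in dense graphs and random graphs}
A Hamilton cycle in an $r$-edge-coloured graph always has $n/r$ edges of one colour. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} for $r=2$, and Freschi, Hyde, Lada and Treglown~\cite{FHLT} and Gishboliner, Krivelevich and Michaeli~\cite{GKM2} for all $r$, showed that $(\frac12+\frac1{2r})n$ is the minimum degree threshold for beating this bound. In a random graph above the Hamiltonicity threshold one can reach $(\frac2{r+1}-o(1))n$ edges of one colour~\cite{GKM1}.

Behague, Chakraborti and Le\'on unified these results. A spanning subgraph $H$ of $G$ is \emph{$\alpha$-residual} if $d_H(v)\ge\alpha d_G(v)$ for all $v$. Put
\[
k_{r,\alpha}(n)=\min\Big\{(2\alpha-1)n,\ \frac{2\alpha n}{r},\ \frac{2n}{r+1}\Big\}.
\]

\begin{theorem}[\cite{BCL}]\label{thm:BCL}
Fix $r\ge2$ and $\alpha\in[\frac12+\frac1{2r},1]$, and let $p\ge(\log n+\log\log n+\omega(1))/n$. With high probability (w.h.p.), every $r$-edge-coloured $\alpha$-residual spanning subgraph of $G(n,p)$ has a Hamilton cycle with at least $(1-o(1))k_{r,\alpha}(n)$ edges of one colour.
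\end{theorem}

The case $p=1$ is a statement about dense graphs, and \cite{BCL} also contains a hitting time version. The proof uses the sparse regularity lemma, so it needs $r$ to be fixed and gives no useful rate for the $o(1)$ term. It also uses the independence of the edges of $G(n,p)$.

\subsection{Colour bias in pseudorandom graphs}
An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose eigenvalues, other than the largest, have absolute value at most $\lambda$. Dirac's theorem was transferred to random graphs in~\cite{LS,M1,NST}. Building on~\cite{DMMPS}, Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov~\cite{DKLMPS} transferred it to $(n,d,\lambda)$-graphs: a spanning subgraph with minimum degree $(\frac12+\gamma)d$ is Hamiltonian once $d/\lambda$ exceeds a tower-type function of $1/\gamma$.

Our main result is the colour-biased theorem in this setting.

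\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\ge\sqrt d\ge1$. Let $r\ge2$, $\alpha\ge\frac12$ and $k=k_{r,\alpha}(n)$. Then every $r$-edge-coloured spanning subgraph of $G$ with minimum degree at least $\alpha d+C\lambda$ has a Hamilton cycle with at least
\[
k-C\min\Big\{\frac{\lambda^2}{d^2}\,n,\ \frac\lambda d\,k\Big\}
\]
edges of one colour.
\end{theorem}

The degree $d$ may be a constant, and $r$ and $\alpha$ may depend arbitrarily on $n$ and $d$. The assumption $\lambda\ge\sqrt d$ is a normalisation, since $\lambda\ge\sqrt{d/2}$ holds automatically when $d\le n/2$. For $\alpha<\frac12+\frac1{2r}$ the theorem still gives a Hamilton cycle, and the trivial bound $n/r$ is then the better one. For even $n$, alternate edges of the cycle give a perfect matching with half as many edges of one colour.

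In Section~\ref{sec:opt} we show that, for fixed $r$, the degree term $C\lambda$ and the additive term $C(\lambda/d)^2n$ both have the right order. We do not determine the best constant $C$.

\subsection{Hitting time result}
Write $(G_{n,M})_{M\ge0}$ for the random graph process on $n$ vertices.

\begin{theorem}\label{thm:random}
There is an absolute constant $C$ for which the following holds w.h.p.\ in each of these settings:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G=G(n,p)$ with $p\ge(\log n+\log\log n+\omega(1))/n$, and $d=np$;
\item $G=G_{n,M}$ and $d=2M/(n-1)$, simultaneously for all $M$ with $\delta(G_{n,M})\ge2$.
\end{enumerate}
For all $r\ge2$ and $\alpha\ge\frac12$, every $r$-edge-coloured $(\alpha+C/\sqrt d)$-residual spanning subgraph of $G$ has a Hamilton cycle with at least $k-C\min\{n/d,\,k/\sqrt d\}$ edges of one colour, where $k=k_{r,\alpha}(n)$.
\end{theorem}

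To compare this with Theorem~\ref{thm:BCL}, let
\[
\alpha_r=\max\Big\{\frac r{r+1},\frac{r+3}{2r+2}\Big\},
\]
which is the least $\alpha$ with $k_{r,\alpha}(n)=\frac{2n}{r+1}$. Apply Theorem~\ref{thm:random} with $\alpha-C/\sqrt d$ in place of $\alpha$. The $o(n)$ error in Theorem~\ref{thm:BCL} becomes $O(\sqrt{n/p})$, and it becomes $O(1/p)$ for fixed $\alpha>\alpha_r$.

\subsection{Hamilton cycles through a given linear forest}
P\'osa~\cite{Posa} proved that in a graph with minimum degree $\alpha n$, where $\alpha\ge\frac12$, every linear forest with at most $(2\alpha-1)n$ edges lies on a Hamilton cycle. This fails in sparse graphs, because the interior of a small forest can contain the whole neighbourhood of a vertex. A key step in our proof is to show that it holds again once a few vertices are set aside.

\begin{theorem}\label{thm:posa}
There is an absolute constant $C$ for which the following holds. Let $H$ be a spanning subgraph of an $(n,d,\lambda)$-graph with $\lambda\ge\sqrt d\ge1$, and suppose that $\delta(H)\ge\alpha d+C\lambda$ with $\alpha\ge\frac12$. Then there is a set $R$ of at most $C\lambda n/d$ vertices such that every linear forest in $H-R$ with at most $\min\{2\alpha-1,\frac23\}n$ edges lies on a Hamilton cycle of $H$.
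\end{theorem}

The other key step is a Ramsey-type statement, Theorem~\ref{thm:ramsey}. It is a sparse fractional analogue of the minimum degree version, proved in~\cite{BCL}, of the Cockayne--Lorimer theorem on monochromatic matchings~\cite{CL}. For colourings of the whole host graph, Keevash and Michaeli~\cite{KM} proved a robust Cockayne--Lorimer theorem that applies to $(n,d,\lambda)$-graphs.

\subsection*{Organization}
Section~\ref{sec:opt} contains the constructions and a proof outline, and Section~\ref{sec:tools} collects tools. Section~\ref{sec:ramsey} finds the monochromatic linear forest. Sections~\ref{sec:absorb} and~\ref{sec:extend} extend it to a Hamilton cycle, and Section~\ref{sec:wrap} deduces the theorems above.

\subsection*{Notation}
We write $e_G(X,Y)$ for the number of pairs $(x,y)\in X\times Y$ with $xy\in E(G)$, and $d_G(v,X)$ for the number of neighbours of $v$ in $X$. The set $N(X)$ is the union of the neighbourhoods of the vertices of $X$, and may meet $X$. A \emph{linear forest} is a union of vertex-disjoint paths, where single vertices are allowed. Its \emph{ends} are its vertices of degree at most one, and its other vertices are \emph{interior}. We put $x^+=\max\{x,0\}$.

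\section{Optimality and proof ideas}\label{sec:opt}

\subsection{Optimality}
The colourings below are those of~\cite[Section~2]{BCL}, with the part sizes adjusted to exploit irregularities in the host. We begin with the degree term.

\begin{proposition}\label{prop:colour}
Let $G$ be an $n$-vertex graph, let $r\ge2$ and $\eta>0$, and let $W$ be a set of $(1-\alpha)n$ vertices, where $\frac12+\frac1{2r}\le\alpha\le\alpha_r-\eta$. Then $H=G-E(G[W])$ has an $r$-edge-colouring in which every Hamilton cycle has at most $k_{r,\alpha+\eta}(n)-2\eta n/r+2$ edges of each colour.
\end{proposition}

\begin{proof}
Split $W$ into $r-1$ nearly equal parts. Give colour $i$ to the edges meeting part $i$, and colour $r$ to the rest. A Hamilton cycle has $(2\alpha-1)n$ edges of colour $r$, and at most $2\lceil|W|/(r-1)\rceil\le(2\alpha-1)n+2$ edges of any other colour.

Alternatively, split $V(G)\setminus W$ into $r$ nearly equal parts and colour each edge by the first part it meets. Each colour then appears at most $2\alpha n/r+2$ times on a Hamilton cycle.

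Since $\alpha+\eta\le\alpha_r$, we have $k_{r,\alpha+\eta}(n)\ge\min\{2\alpha-1,2\alpha/r\}n+2\eta n/r$. So one of the two colourings works.
\end{proof}

If this graph $H$ is $(\alpha+2\eta)$-residual, then a degree excess of $\eta$ over $\alpha+\eta$ does not prevent a loss of order $\eta n/r$.

For example, let $G$ be the tensor product of $K_m$ with an $(n/m,d_0,\frac{d_0}{m-1})$-graph, where $d_0\ge m$. This is an $(n,d,\lambda)$-graph with $d=(m-1)d_0$ and $\lambda=d_0$. Each vertex has $d_0$ neighbours in each of the $m-1$ classes other than its own. If $W$ is a union of $m-j$ classes, then $\alpha=j/m$ and $\delta(H)=jd_0=\alpha d+\alpha\lambda$, so we may take $\eta=\lambda/(4d)$. Letting $m\to\infty$ shows, for each fixed $r$, that $C\lambda$ cannot be replaced by $\lambda/4$ in Theorem~\ref{thm:main}, whatever the constant in the additive term.

The degree term is also needed in random graphs.

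\begin{proposition}\label{prop:randomsharp}
There is a small constant $b>0$ such that, if $\frac{\log n}n\le p\le\frac12$ and $d=np$, then w.h.p.\ $G(n,p)$ has a set $W$ with $b^2n\le|W|\le2bn$ and
\begin{equation}\label{eq:W}
d(v,W)\le\big(|W|/n-b/\sqrt d\,\big)\,d(v)\qquad\text{for all }v\in W.
\end{equation}
\end{proposition}

Take a fixed $r\ge2/b^2$ and $\eta=b/(2\sqrt d)$ in Proposition~\ref{prop:colour}. It follows that $C/\sqrt d$ cannot be replaced by $o(1/\sqrt d)$ in Theorem~\ref{thm:random}.

\begin{proof}
We omit roundings. By the proof of Lemma~\ref{lem:randomhost}, w.h.p.\ property (G1) of Definition~\ref{def:host} holds with $\lambda=O(\sqrt d)$.

Fix a set $Y$ of $20bn$ vertices and expose the edges leaving it. W.h.p.\ at least $9bn$ vertices of $Y$ have at least $p(n-|Y|)$ neighbours outside $Y$. Let $W_1$ consist of $bn$ of them. By the central limit theorem, each of the others has at most $bd-\sqrt{bd/2}$ neighbours in $W_1$ with probability at least $0.15$, independently. So w.h.p.\ we find a set $W_2$ of $bn$ such vertices. Now expose the edges inside $W_1$ and inside $W_2$. W.h.p.\ the set $W^*=W_1\cup W_2$ satisfies
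\begin{equation}\label{eq:Wstar}
e(G[W^*])\le2b^2dn-\tfrac12b^{3/2}n\sqrt d.
\end{equation}

Starting from $W^*$, keep deleting a vertex that violates \eqref{eq:W} for the current set. Suppose that this continues until $b^2n$ vertices remain, and let $v_j$ be the vertex deleted from the set of size $j$. Applying (G1) to the final set gives
\[
e(G[W^*])\ge\tfrac12b^4dn-\lambda b^2n+\sum_{b^2n<j\le2bn}\big(j/n-b/\sqrt d\,\big)\,d(v_j).
\]
The coefficients in the sum lie in $[0,2b]$. If $X$ is the set of vertices of $W^*$ with degree below $d$, then
\[
\sum_{v\in X}(d-d(v))\le p|X||Y|-e(X,Y)\le20b\lambda n.
\]
Hence $e(G[W^*])\ge2b^2dn-O(b^2n\sqrt d)$, which contradicts \eqref{eq:Wstar} for small $b$. So the deletion stops earlier, at a set with the required property.
\end{proof}

The additive term is needed even when no edge is deleted.

\begin{proposition}\label{prop:additive}
Let $r\ge2$, $d\ge1$ and $n\ge18$, and put $w=\lfloor n/(50d)\rfloor$. Every $n$-vertex graph with maximum degree at most $10d$ has an $r$-edge-colouring in which every Hamilton cycle has at most $\frac{2(n-w)}{r+1}+2$ edges of each colour.
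\end{proposition}

\begin{proof}
Choose an independent set $W$ of size $w$ greedily, and let $a=\lceil\frac{n-w}{r+1}\rceil$. As $|W\cup N(W)|\le0.22n$, there is a set $B$ of $2a$ vertices outside $W\cup N(W)$. Split the vertices outside $W\cup B$ into sets $A_1,\dots,A_{r-1}$ of size at most $a$. Colour each edge by the first $A_i$ that it meets. All other edges lie inside $B$, and get colour $r$. No colour appears more than $2a$ times on a Hamilton cycle.
\end{proof}

For fixed $r$ and large $n/d$, the loss here has order $n/d$. This matches Theorem~\ref{thm:random}, and it matches Theorem~\ref{thm:main} whenever $\lambda=O(\sqrt d)$.

\subsection{Outline of proof}
Let $\eps=\lambda/d$. As in~\cite{GKM1,BCL}, we find a large monochromatic linear forest and then extend it. We use no regularity lemma.

\medskip\noindent\textbf{Step 1.} Max-flow min-cut and the mixing inequality give a colour class with a large fractional matching in which no edge is heavy. We round it to a linear forest $F$. By adjusting the weights first, we can make $F$ avoid a large set $V_0$ in which the Dirac condition nearly holds.

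\medskip\noindent\textbf{Step 2.} Inside $V_0$ we build an absorbing set of size $O(\eps n)$, in the spirit of~\cite{RRS}. It consists of one bipartite expander and boundedly many layers, which lead path ends into that expander. The bipartition comes from a maximum cut, so nearly bipartite graphs need no separate treatment.

\medskip\noindent\textbf{Step 3.} We extend $F$ to a forest with $O(\eps n)$ paths that covers everything outside the absorbing set. We then balance its ends across the bipartition and absorb it. If $V_0$ has a sparse cut, we use one absorbing set on each side.

\section{Tools and properties of pseudorandom graphs}\label{sec:tools}

The following definition covers both regular and random hosts.

\begin{definition}\label{def:host}
Let $0<d\le n$ and $\eps\ge d^{-1/2}$, and put $p=d/n$ and $\lambda=\eps d$. A graph $G$ on an $n$-element set $V$ is an \emph{$(n,d,\eps)$-host} if
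\begin{enumerate}[label=(G\arabic*)]
\item $\big|e_G(X,Y)-p|X||Y|\big|\le\lambda\sqrt{|X||Y|}$ for all $X,Y\subseteq V$;
\item $2\le d_G(v)\le10d$ for all $v\in V$;
\item any two vertices of degree less than $d/2500$ are at distance at least $5$.
\end{enumerate}
\end{definition}

By the expander mixing lemma, an $(n,d,\lambda)$-graph with $d\ge2$ and $\lambda\ge\sqrt d$ is an $(n,d,\lambda/d)$-host.

\begin{lemma}\label{lem:randomhost}
There is an absolute constant $C_1\ge1$ such that, in both settings of Theorem~\ref{thm:random}, w.h.p.\ $G$ is an $(n,d,C_1/\sqrt d)$-host.
\end{lemma}

\begin{proof}
Let $p\ge\log n/(2n)$. By~\cite[Theorem~5.2]{LR}, the adjacency matrix $A$ of $G(n,p)$ satisfies $\|A-\E A\|=O(\sqrt{np})$ with probability at least $1-n^{-4}$. This gives (G1). The following standard facts are collected in~\cite[Section~3]{BCL}.
\begin{itemize}
\item For the same $p$, the maximum degree is at most $10np$ with probability $1-o(n^{-3})$.
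\item In setting (i), w.h.p.\ the minimum degree is at least $2$ and (G3) holds.
\item The probability of an event in $G_{n,M}$ is at most $2n$ times its probability in $G(n,M/\binom n2)$.
\item W.h.p.\ $\delta(G_{n,M})<2$ for all $M<\frac{19}{40}n\log n$. W.h.p., for all other $M$, no two vertices of degree at most $M/(1000n)$ are within distance $5$ (see~\cite[Corollary~6.6]{M1}).
\end{itemize}
Setting (i) follows at once, and setting (ii) follows by a union bound over $M$.
\end{proof}

\emph{From now until the end of Section~\ref{sec:extend}, $G$ is an $(n,d,\eps)$-host on $V$, and $H$ is a $\beta$-residual spanning subgraph of $G$ with $\frac12<\beta\le1$.} We assume that $\eps$ is small in terms of the constants in each statement. All of these constants will be absolute in the end, and none depends on $r$ or $\beta$. In particular $d\ge\eps^{-2}$ and $\eps n\ge\eps^{-1}$ are large, and $\eps^2n\ge n/d\ge1$.

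\begin{lemma}\label{lem:mix}
Let $X,Y\subseteq V$ have sizes $xn$ and $yn$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $x(y-1+\beta)-2\eps\sqrt{xy}\le e_H(X,Y)/(dn)\le xy+\eps\sqrt{xy}$.
\item If $X\ne\emptyset$ and $d_G(v,Y)\ge h>0$ for all $v\in X$, then $h\le p|Y|+\lambda\sqrt{|Y|/|X|}$. Consequently $|Y|\ge\min\{h/(2p),\,(h/(2\lambda))^2|X|\}$.
\item If $x\le\eps$, then $e_G(X,X)\le2\lambda|X|$, and $X$ can be ordered so that each vertex has at most $2\lambda$ later neighbours in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (i) is trivial if $y<1-\beta$. Otherwise $1-\beta\le\sqrt y$, and the bound follows by applying (G1) to both terms of
\[
e_H(X,Y)\ge e_G(X,Y)-(1-\beta)e_G(X,V).
\]
The other inequalities are immediate from (G1). For the ordering, repeatedly remove a vertex of minimum degree.
\end{proof}

Call $V_0\subseteq V$ \emph{$K$-ample} if $|V_0|\ge n/K$ and all but at most $K\eps^2n$ vertices $v\in V$ satisfy $d_H(v,V_0)\ge0.49p|V_0|$. Lemma~\ref{lem:mix}(i), applied to $Y=V$ and the set $X$ of vertices with $d_H(v)<0.49d$, shows that $V$ is $40000$-ample.

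The next two lemmas let us move the ends of a linear forest away from unwanted vertices. A similar combination of Hall's theorem with a vertex ordering appears in~\cite[Section~6]{BCL}.

\begin{lemma}\label{lem:hall}
Let $s\ge\eps n$ and $W\subseteq V$ with $|W|\le s$. For each $w\in W$ let $N_w\subseteq N_G(w)$ have size at least $4ps$. Then there are pairwise disjoint two-element sets $\Gamma(w)\subseteq N_w$.
\end{lemma}

\begin{proof}
As $4ps\ge4\lambda$, Lemma~\ref{lem:mix}(ii) gives $|\bigcup_{w\in X}N_w|\ge\min\{2s,4|X|\}\ge2|X|$ for all $X\subseteq W$. Now apply Hall's theorem.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $L$ be a linear forest and let $W\subseteq V(L)$ be linearly ordered. For $w\in W$, let $\Gamma(w)$ be pairwise disjoint pairs of isolated vertices of $L$. Suppose that each vertex of $\Gamma(w)$ lies outside $W$ or precedes $w$. Then we can add edges $ww'$ with $w'\in\Gamma(w)$ to obtain a linear forest in which every vertex of $W$ is interior.
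\end{lemma}

\begin{proof}
Go through $W$ from last to first, joining $w$ to as many vertices of $\Gamma(w)$ as are needed to make its degree two. The vertices of $\Gamma(w)$ are still isolated at that time, so no cycle is created. The vertex $w$ receives no edge afterwards.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $0<\theta\le1$ and $\lambda\le h\le\theta d/2$. Given at most $n$ subsets of $V$, each of size at least $\theta d$, there is a subset $Q$ of their union with $|Q|\le3hn/(\theta d)$ that contains at least $h$ vertices of each.
\end{lemma}

\begin{proof}
Select each vertex of the union independently with probability $2h/(\theta d)$. By Chernoff's bound, a given set has fewer than $h$ selected vertices with probability at most $e^{-h/4}\le e^{-\sqrt d/4}\le1/(2d)$. Whenever this happens, add $\lceil h\rceil$ of its vertices. The expected size of the result is at most $2hn/(\theta d)+hn/d$.
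\end{proof}

We use two further results from the literature. The first is the bipartite version of the main theorem of~\cite{DMMPS}.

\begin{theorem}[{\cite[Theorem~4.1]{DKLMPS}}]\label{thm:lace}
There is an integer $C_0\ge1$ for which the following holds. Let $B$ be a bipartite graph with both parts of size $N$. Suppose that every subset $Z$ of a part with $|Z|\le N/(2C_0)$ has at least $C_0|Z|$ neighbours. Suppose also that any two sets of size at least $N/(2C_0)$ in different parts are joined by an edge. Then any two vertices in different parts are the ends of a Hamilton path.
\end{theorem}

\begin{theorem}[Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser]\label{thm:regular}
Let $t\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $t$-regular graph on $N$ vertices has a spanning linear forest with at most $2N/(t+1)$ paths~\cite{CDGHMM2}.
\item Every $t$-regular digraph on $N$ vertices, with loops allowed but without parallel arcs, has a partition of its vertices into $O(N\log t/t)$ directed cycles~\cite{CDGHMM1}.
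\end{enumerate}
\end{theorem}

\section{Large monochromatic linear forests}\label{sec:ramsey}

A \emph{$t$-weighting} of a graph $J$ is a map $w\colon E(J)\to[0,1]$ in which the \emph{load} $\sum_{e\ni v}w(e)$ of every vertex $v$ is at most $t$. Its \emph{value} is $\frac2t\sum_ew(e)$. The main result of this section is the following.

\begin{theorem}\label{thm:ramsey}
Let $H$ be $r$-edge-coloured, and put $\mu=\max\{\frac1{r+1},\eps\}$ and $t=\mu d/400$. Let $R\subseteq V$ have size $\rho n\le n/2$, and let $\kappa>0$ satisfy
\begin{equation}\label{eq:kappa}
\frac{r\kappa}2+\rho\le\beta-200\eps\qquad\text{and}\qquad\frac{(r+1)\kappa}2+\rho\le1-\frac{200\eps^2}\mu.
\end{equation}
Then some colour class of $H-R$ has a $t$-weighting of value at least $\kappa n$.
\end{theorem}

Weightings correspond to flows in the following network. Take two copies $v^+,v^-$ of each vertex of $J$. Join a source to each $v^+$, and each $v^-$ to a sink, with capacity $t$. For each edge $uv$, add the arcs $u^+v^-$ and $v^+u^-$ with capacity $1$. A weighting of value $x$ gives a flow of size $tx$. The converse follows by averaging the flow over the two arcs of each edge. So the maximum value of a $t$-weighting is
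\begin{equation}\label{eq:mincut}
\min_{S,S'\subseteq V(J)}\Big(|S|+|S'|+\frac1t\,e_J\big(V(J)\setminus S,\,V(J)\setminus S'\big)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Suppose not. For each colour $i$, take minimising sets in \eqref{eq:mincut} and put $A_i=S\cap S'$ and $B_i=S\triangle S'$. An edge that misses $A_i$ and does not lie inside $B_i$ is counted by the last term of \eqref{eq:mincut}.

Let $U=V\setminus(R\cup\bigcup_iA_i)$ and replace each $B_i$ by $B_i\cap U$. We use lower-case letters for sizes divided by $n$. There are numbers $z_i\ge0$ with
\[
2a_i+b_i+z_i\le\kappa
\]
such that all but at most $tz_in$ edges of colour $i$ inside $U$ lie inside $B_i$.

Assume that $b_1$ is the largest $b_i$, and put
\[
s=\sum_{i\ge2}b_i,\qquad z=\sum_iz_i,\qquad D=\frac{b_1+s+z}2.
\]
By \eqref{eq:kappa},
\begin{equation}\label{eq:u}
u\ge1-\rho-\frac{r\kappa}2+D\ge1-\beta+200\eps+D.
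\end{equation}
The second condition in \eqref{eq:kappa} also gives $u\ge(1-\rho)/(r+1)$. Hence $u\ge\mu/2$, and so $t/d\le u/200$.

For $X\subseteq U$, write $x_i=|X\cap B_i|/n$. Bounding $e_H(X,U)$ from both sides by Lemma~\ref{lem:mix}(i), we get
\begin{equation}\label{eq:key}
x(D+200\eps)\le2\eps\sqrt{xu}+\sum_i\big(x_ib_i+\eps\sqrt{x_ib_i}\big)+\frac{uz}{100}.
\end{equation}
We apply this inequality twice.

\emph{First application.} Take $X=U\setminus B_1$. By \eqref{eq:u}, \eqref{eq:kappa} and $b_1\le\kappa$,
\[
x\ge1-\rho-\frac{r\kappa}2-\frac{b_1}2+\frac{s+z}2\ge\frac{200\eps^2}\mu+\frac{s+z}2.
\]
Thus $s+z\le2x$ and $xu\ge100\eps^2$. The sum in \eqref{eq:key} is at most $xs+\eps s\le xs+2\eps x$, so
\begin{equation}\label{eq:key2}
x\Big(\frac{b_1-s+z}2+198\eps\Big)\le2\eps\sqrt{xu}+\frac{uz}{100}.
\end{equation}
If $x\le u/10$, then $b_1\ge0.9u$ and $s\le0.2u$. The left side of \eqref{eq:key2} is then at least $0.35xu$, while the right side is at most $xu/5+xu/50$. This is impossible, so $u-b_1=x>u/10$. The right side of \eqref{eq:key2} is now at most $7\eps x+xz/10$, which forces $b_1\le s$. Therefore
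\[
y:=D-b_1+200\eps\ge200\eps+z/2.
\]

\emph{Second application.} Now let $X$ be the set of vertices of $U$ that lie in at most one $B_i$. Then $2(u-x)\le b_1+s=2D-z$, so \eqref{eq:u} gives
\[
x\ge u-D+z/2\ge200\eps+z/2.
\]
Put $m=\min\{x,y\}$, so that $m\ge200\eps+z/2$. Since $x+y\ge u-b_1>u/10$, we have $xy\ge mu/20$. In particular $uz/100\le xy/2$.

As $\sum_ix_i\le x$, we have $\sum_ix_ib_i\le xb_1$. The Cauchy--Schwarz inequality gives $\sum_i\sqrt{x_ib_i}\le\sqrt{2xD}\le2\sqrt{xu}$. Hence \eqref{eq:key} yields $xy\le4\eps\sqrt{xu}+xy/2$, that is, $xy^2\le64\eps^2u$. But $xy^2\ge m^2u/20\ge2000\eps^2u$, a contradiction.
\end{proof}

Next we round a weighting. A relative loss of order $1/\sqrt t$ would be too large for our purposes, so we reduce to Theorem~\ref{thm:regular}(i).

\begin{lemma}\label{lem:round}
If $t\ge10$ and $J$ has a $t$-weighting of value $x>0$, then $J$ contains a linear forest with at least $(1-8/t)x$ edges.
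\end{lemma}

\begin{proof}
Use the network with capacities $\lceil t\rceil$ in place of $t$. An integral maximum flow gives weights in $\{0,\frac12,1\}$ with loads at most $\lceil t\rceil$ and total at least $tx/2$. By alternating along Euler tours, split the edges of weight $\frac12$ into two classes whose degrees differ by at most two at every vertex. Keep the larger class and the edges of weight $1$, and discard isolated vertices. This gives $J_1\subseteq J$ with $e(J_1)\ge tx/2$ and maximum degree at most $\Delta:=\lceil t\rceil+1$.

For $v\in V(J_1)$ let $m_v=\lfloor\Delta/d_{J_1}(v)\rfloor$. Take one copy of $J_1$ for each index in $I=\prod_v\{1,\dots,m_v\}$. Identify the copies of a vertex $v$ whose indices differ only in coordinate $v$. Two copies of an edge $uv$ could become parallel only if their indices agreed outside coordinate $u$ and also outside coordinate $v$, in which case the indices are equal. So the resulting graph $J_2$ is simple. Its degrees lie in $(\Delta/2,\Delta]$. If it has $N$ vertices, then $e(J_2)=|I|e(J_1)\ge\Delta N/4$.

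Take $\Delta$ disjoint copies of $J_2$. For each $v\in V(J_2)$, add $\Delta-d_{J_2}(v)$ new vertices, each joined to all copies of $v$. The result is $\Delta$-regular, and the number of new vertices is $a=\Delta N-2e(J_2)\le\Delta N/2$. By Theorem~\ref{thm:regular}(i), it has a linear forest with at least $\Delta N+a-3N$ edges. After deleting the new vertices, at least
\[
\Delta N-a-3N\ge(1-6/\Delta)\,2e(J_2)
\]
edges remain. Undoing the identifications gives a linear forest in $\Delta|I|$ disjoint copies of $J_1$. One copy contains at least $(1-6/\Delta)\,2e(J_1)/\Delta\ge(1-8/t)x$ of its edges.
\end{proof}

Deleting an arbitrary set of $\eps n$ vertices from the forest could cost of the order of $\eps n$ edges. The next lemma makes room for the absorbing set at a much smaller cost.

\begin{lemma}\label{lem:room}
There is an absolute constant $K_0\ge40000$ for which the following holds. Let $t\ge20$ and $0<\kappa\le\min\{2\beta-1,\frac23\}$, and let $J$ be a spanning subgraph of $H$ with a $t$-weighting of value $\kappa n$. Then there is a $K_0$-ample set $V_0$ such that $J-V_0$ contains a linear forest with at least $(1-20/t)\kappa n-2$ edges.
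\end{lemma}

\begin{proof}
Let $\gamma=10^{-3}$. Let $T$ be the set of vertices with load greater than $(1-\gamma)t$, and put $S=V\setminus T$ and $s=|S|/n$. The loads sum to $t\kappa n$, so $|T|\le\kappa n/(1-\gamma)$ and $s\ge1-\kappa-\gamma\ge0.33$. Moreover $1-\beta\le(1-\kappa)/2\le(s+\gamma)/2$, so $s-1+\beta\ge0.498s$. By Lemma~\ref{lem:mix}(i), all but $O(\eps^2n)$ vertices $v$ satisfy $d_H(v,S)\ge0.497p|S|$.

Form $V_0$ by selecting each vertex of $S$ independently with probability $q=\gamma/8$. By Chebyshev's inequality, $|V_0|$ is within one percent of $q|S|$ with probability $1-O(1/n)$. Likewise, each vertex $v$ as above has $d_H(v,V_0)\ge0.495qp|S|$ with probability $1-O(1/d)$. Since $n/d\le\eps^2n$, Markov's inequality shows that $V_0$ is $K_0$-ample with probability at least $2/3$, for a suitable absolute $K_0$.

Divide the edges of $J$ that meet $S$ into groups. For each $v\in T$, one group consists of the edges from $v$ to $S$. One further group consists of the edges inside $S$. Delete the edges meeting $V_0$. In each group, multiply the surviving weights by the largest factor in $[1,1+\gamma]$ that does not raise the total of the group above its original value.

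Consider a group with original total $W>0$. Let $w_x$ be the original weight of its edges at $x\in S$, and let $Y=\sum_{x\in V_0}w_x$. We have $\sum_xw_x\le2W$ and $w_x\le b$, where $b=t$ for the group inside $S$ and $b=1$ for the others. Hence $\E Y\le2qW$ and $\operatorname{Var}Y\le2qWb$. The weight lost by the group is at most
\[
\big(W-(1+\gamma)(W-Y)\big)^+\le(2Y-8qW)^+\le2\,(Y-\E Y-2qW)^+\le\frac{(Y-\E Y)^2}{4qW}.
\]
This has expectation at most $b/2$. So with probability at least $1/2$, the total loss is at most $|T|+t\le2\kappa n+t$. Fix an ample $V_0$ for which this holds.

No load in $T$ has increased, the loads in $S$ are at most $(1+\gamma)(1-\gamma)t\le t$, and all weights are at most $2$. Halving the weights gives a $(t/2)$-weighting of $J-V_0$ with value at least $(1-4/t)\kappa n-2$. Lemma~\ref{lem:round} completes the proof.
\end{proof}

\section{An absorbing set}\label{sec:absorb}

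Let $B$ be a bipartite graph, and let $\chi\colon V(B)\to\{\pm1\}$ record its two sides. Write $\chi(Z)=\sum_{v\in Z}\chi(v)$. In this section the edges of a linear forest may be arbitrary pairs of vertices. If all ends of a linear forest $L$ lie in $V(B)$, its \emph{imbalance} is
\[
\iota(L)=\sum_{v\text{ an end of }L}\chi(v)\,(2-d_L(v)).
\]
Adding an edge of $B$ leaves the imbalance unchanged, and adding an isolated vertex $v$ changes it by $2\chi(v)$.

\begin{theorem}\label{thm:absorb}
For all $c,\zeta\in(0,1)$ there is $K_1$ for which the following holds. Let $B\subseteq G$ be bipartite, and let $S\subseteq V(B)$ be non-empty. Suppose that
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $d_B(v,S)\ge cd$ for all $v\in V(B)$;
\item every partition of $S$ into two sets of size at least $cn/4$ is crossed by at least $\zeta dn$ edges of $B$.
\end{enumerate}
Then there is $R\subseteq S$ with $|R|\le K_1\eps n$ that has the following property. Let $L$ be a linear forest on a subset of $V\setminus R$, with between $1$ and $40\eps n$ paths, all ends in $V(B)$, and $\iota(L)=0$. Then edges of $B$ can be added to $L$ to form a cycle with vertex set $V(L)\cup R$.
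\end{theorem}

Throughout the section, neighbours are taken in $B$. We first show how to join many paths inside an expander. The proof uses the Friedman--Pippenger method~\cite{FP} with the removal of leaves, as in~\cite{M2,DKN}. Connections of bounded average length are also used in~\cite{DKLMPS}.

\begin{lemma}\label{lem:link}
Let $D\ge3$ and $m\ge1$ be integers, and let $T\subseteq V(B)$ have sides $X$ and $Y$. Let $L$ be a linear forest disjoint from $T$, with between $1$ and $4m$ paths, whose set of ends $E$ lies in $V(B)$. Suppose that
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item any $m$ vertices of $X$ and any $m$ vertices of $Y$ are joined by an edge;
\item $|N(Z)\cap T|\ge(2D+100)\min\{|Z|,m\}$ for all $Z\subseteq T\cup E$.
\end{enumerate}
Then, by adding edges of $B$ and at most $100m$ vertices of $T$, we can extend $L$ to a single path $P$ with one end in $X$ and the other in $Y$. Moreover, every $Z\subseteq T$ with $|Z|\le m$ has at least $(D-2)|Z|$ neighbours in $T\setminus V(P)$.
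\end{lemma}

\begin{proof}
We grow trees in $B$ with roots in $E$. Let $F\subseteq T$ be the set of vertices currently used, and let $a(v)$ be the number of children of $v$. We maintain the condition
\begin{equation}\label{eq:FP}
\sigma(Z):=|(N(Z)\cap T)\setminus F|-\sum_{v\in Z}(D-a(v))\ge0\qquad\text{for all }Z\subseteq T\cup E\text{ with }|Z|\le2m.
\end{equation}
It holds initially by (T2). Removing a childless vertex of $F$ preserves it, because that vertex becomes an available neighbour of its parent.

We claim that if $|F|<100m$ and $v\in E\cup F$ has $a(v)<D$, then we can give $v$ a new child while preserving \eqref{eq:FP}. Call $Z$ \emph{tight} if $|Z|\le2m$ and $\sigma(Z)=0$. By (T2), tight sets have fewer than $m$ elements. As $\sigma$ is submodular, a union of tight sets is tight.

If no $y\in(N(v)\cap T)\setminus F$ can serve as the child, then each such $y$ has a neighbour in a tight set that avoids $v$. Let $Z$ be the union of these tight sets. Then $\sigma(Z\cup\{v\})=a(v)-D<0$, contradicting \eqref{eq:FP}. This proves the claim.

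Suppose that the current forest has $j\ge2$ paths. Split them into two groups of at least $j/3$ paths each, and choose one end of every path. Extend each chosen end by one or two new vertices, to a \emph{tip} in $X$ for the first group and in $Y$ for the second. While a group has fewer than $m$ tips, give each of its tips one child, and give that child two children, which become the new tips. Each group needs at most $\log_2(6m/j)$ such rounds. In total we use at most $2j+12m\le20m$ new vertices.

By (T1), an edge joins tips of the two groups. Keep this edge and the two branches leading to it, and remove the other new vertices leaf by leaf. This merges two paths and retains at most $4\log_2(12m/j)$ new vertices. Over all steps we retain at most
\[
\sum_{j=1}^{4m}4\log_2(12m/j)\le16m\log_2(3e)\le49m
\]
vertices. When one path is left, add at most four vertices to bring one end into $X$ and the other into $Y$.

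At all times $|F|\le73m$ and $a(v)\le2$, so the claim applies whenever we use it. The final assertion of the lemma follows from \eqref{eq:FP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
With $C_0$ from Theorem~\ref{thm:lace}, put
\[
D=C_0+2,\quad q=\Big\lceil\frac{8(4C_0+200)}c\Big\rceil,\quad\theta=\frac{\min\{c,\zeta\}}2,\quad\ell=\Big\lceil\frac{20}\zeta\Big\rceil+2,\quad\theta'=\frac\theta{2\ell+2}.
\]
Let $s_{\ell+1}=s_\ell=100\eps n$, and let $s_{i-1}=(1+12/\theta')s_i$ for $1\le i\le\ell$. Implicit constants in this proof depend on $c$ and $\zeta$.

\medskip\noindent\textbf{The core.}
By (A1) and Lemma~\ref{lem:mix}(ii), both sides of $S$ have at least $cn/2$ vertices. By (A1), the density of $B$ between them is at least $cp$. Choose an integer $J$ with $c(1+\frac1{2q^2})^J>2$. By averaging, there are subsets of the two sides, each of size $\lceil s_0\rceil q^{J+1}$, with density at least $cp$.

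Suppose that the current sets have size $qm$, and that some pair of $m$-element subsets has density less than $cp/2$. Partition both sets into $m$-element sets, including this pair. Some pair of parts has density at least $1+\frac1{2q^2}$ times the current one, and we pass to that pair. By (G1), two sets of equal size at least $\eps n$ have density at most $2p$. So the process stops after fewer than $J$ steps. We obtain two sets of size $qm$, with $s_0\le m=O(\eps n)$, such that every pair of subsets of size at least $m$ has density at least $cp/2$.

Put $h=cqpm/4$. Repeatedly delete from these two sets any vertex with fewer than $h$ remaining neighbours in the other set. Suppose that one set loses $m$ vertices, and consider the first moment this happens. These $m$ vertices have density less than $h/((q-1)m)\le cp/2$ to what remains of the other set, which is impossible. We are therefore left with sets $X,Y$ satisfying (T1) and
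\[
(q-1)m<|X|,|Y|\le qm.
\]

Let $T=X\cup Y$. Call a vertex of $B$ \emph{attached} if it has at least $h$ neighbours in $T$. All vertices of $T$ are attached. Since $pm\ge\lambda$, Lemma~\ref{lem:mix}(ii) shows that every set $Z$ of attached vertices satisfies
\begin{equation}\label{eq:attached}
|N(Z)\cap T|\ge\frac{cq}8\min\{|Z|,m\}\ge(2D+100)\min\{|Z|,m\}.
\end{equation}

\medskip\noindent\textbf{The layers.}
Let $S_1$ be the set of attached vertices in $S\setminus T$. At least $cd|Y|$ edges go from $Y$ to $S$. At most $hn\le cd|Y|/2$ of them end at unattached vertices. Since $|Y|\ge\eps n$, property (G1) shows that at least $(c/2-\sqrt\eps)n$ vertices of $S$ on the side opposite to $Y$ are attached. The same holds with $X$ in place of $Y$. So $S_1$ has at least $cn/4$ vertices on each side.

Write $U_i=T\cup S_1\cup\dots\cup S_i$. For $2\le i\le\ell$, let $S_i$ be the set of vertices of $S\setminus U_{i-1}$ with at least $\theta d$ neighbours in $U_{i-1}$. If $|S\setminus U_{i-1}|\ge cn/4$, then (A2) and (G2) give $\zeta dn\le\theta dn+10d|S_i|$, so $|S_i|\ge\zeta n/20$. By the choice of $\ell$, it follows that $|S\setminus U_{\ell-1}|<cn/4$.

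Put $S_{\ell+1}=S\setminus U_\ell$. Each of its vertices has at least $cd/2$ neighbours in $S\setminus U_{\ell-1}$. Lemma~\ref{lem:mix}(ii) therefore gives $|S_{\ell+1}|\le16\eps^2n/c^2\le\eps n$.

Order $V(B)$ by listing $T,S_1,\dots,S_{\ell+1}$ and then the remaining vertices. Inside $S_{\ell+1}$, use the order from Lemma~\ref{lem:mix}(iii). Every unattached vertex $v$ has at least $\theta d$ earlier neighbours in $S$, and fewer than $h\le\theta d/2$ of them lie in $T$. So there is an index $i(v)\in\{1,\dots,\ell+1\}$ such that the set $N_v$ of earlier neighbours of $v$ in $S_{i(v)}$ has size at least $\theta'd$. If $v\in S_j$ with $j\le\ell$, then $v$ has $\theta d$ neighbours in $U_{j-1}$, and we choose $i(v)<j$.

For $1\le i\le\ell$, Lemma~\ref{lem:sample} gives $Q_i\subseteq S_i$ with $|Q_i|\le12s_i/\theta'$ such that $|N_v\cap Q_i|\ge4ps_i$ whenever $i(v)=i$. The set $Q_{\ell+1}:=S_{\ell+1}$ has the same intersection property. By the choice of the $s_i$,
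\begin{equation}\label{eq:si}
100\eps n+\sum_{i<j\le\ell}|Q_j|\le s_i\qquad\text{for }0\le i\le\ell+1.
\end{equation}
In particular $Q=Q_1\cup\dots\cup Q_{\ell+1}$ has at most $m$ vertices, so $|\chi(T\cup Q)|\le2m$. Form $R$ by adding to $T\cup Q$ at most $2m$ further vertices of $S_1$, so that $\chi(R)=0$. Then $|R|=O(\eps n)$.

\medskip\noindent\textbf{Absorption.}
Let $L$ be as in the statement, and add the vertices of $R\setminus T$ to it as isolated vertices. The resulting forest has at most $4m$ paths. Let $W$ be the set of its unattached ends.

A vertex $w\in W$ with $i(w)=i$ is an end of $L$, or lies in $Q_{\ell+1}$, or lies in some $Q_j$ with $i<j\le\ell$. By \eqref{eq:si}, there are at most $s_i$ such vertices. Lemma~\ref{lem:hall}, applied for each $i$, gives pairwise disjoint pairs $\Gamma(w)\subseteq N_w\cap Q_{i(w)}$. By Lemma~\ref{lem:cover}, we can add edges of $B$ so that all ends of the forest are attached.

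By \eqref{eq:attached}, Lemma~\ref{lem:link} applies. It gives a path $P$ containing $L$ and $R\setminus T$, with ends $x\in X$ and $y\in Y$. Since
\[
0=\iota(P)=\iota(L)+2\chi(V(P)\cap R),
\]
we have $\chi(R\setminus V(P))=0$. Hence the two sides of $T'=(T\setminus V(P))\cup\{x,y\}$ have a common size $N$, and $N\ge(q-101)m\ge2C_0m$.

We check the hypotheses of Theorem~\ref{thm:lace} for $B[T']$. Sets of size at least $N/(2C_0)$ on opposite sides are joined, by (T1). Let $Z$ lie on one side, with $|Z|\le N/(2C_0)$. If $|Z|\le m$, then $Z$ has at least $C_0|Z|$ neighbours in $T'$ by Lemma~\ref{lem:link}. Otherwise it has at least $N-m\ge N/2\ge C_0|Z|$ neighbours in $T'$ by (T1). So $B[T']$ has a Hamilton path from $x$ to $y$, which closes $P$ into the required cycle.
\end{proof}

\section{Cleaning up and extending a linear forest}\label{sec:extend}

The main result of this section is the following form of Theorem~\ref{thm:posa}, which also controls where $R$ lies.

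\begin{theorem}\label{thm:extend}
For every $K_0\ge1$ there is $K$ for which the following holds. Suppose that $\beta\ge\frac12+K\eps$ and that $V_0$ is $K_0$-ample. Then there is $R\subseteq V$ with
\[
|R|\le K\eps n\qquad\text{and}\qquad|R\setminus V_0|\le K\eps^2n
\]
such that every linear forest in $H-R$ with at most $\min\{2\beta-1-K\eps,\,0.7\}n$ edges lies on a Hamilton cycle of $H$.
\end{theorem}

In this section, neighbours are taken in $H$, and implicit constants depend only on $K_0$. We need two lemmas. The first reduces the number of paths. Passing through a nearly regular digraph for this purpose is an idea also used in~\cite{GMS}.

\begin{lemma}\label{lem:few}
Let $F$ be a linear forest on a subset of $V$ with $N=\nu n$ paths, where $\nu\ge\max\{2(1-\beta)+16\eps,\frac14\}$. Then edges of $H$ can be added to $F$ to give a linear forest on $V(F)$ with at most $\eps n$ paths.
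\end{lemma}

\begin{proof}
Orient the paths. Form a digraph on them, with loops allowed, in which $PP'$ is an arc if the last vertex of $P$ is adjacent to the first vertex of $P'$. Let $t=\lfloor d/32\rfloor$. By max-flow min-cut, the largest number of arcs in a subdigraph with all in- and out-degrees at most $t$ is
\[
\min_{X,Y}\big(t(2N-|X|-|Y|)+e_H(X,Y)\big).
\]
Here $X$ ranges over sets of last vertices and $Y$ over sets of first vertices. We claim that this minimum is at least $t(N-\eps n/2)$.

Write $|X|=xn$ and $|Y|=yn$, and put $z=x+y-\nu$. We may assume that $z>\eps/2$ and, by symmetry, that $x\le y$. Note that $x\ge z$. It suffices to show that $e_H(X,Y)\ge zdn/32$. Lemma~\ref{lem:mix}(i) gives
\[
e_H(X,Y)/(dn)\ge x(y-\nu/2+8\eps)-2\eps\sqrt x.
\]
If $x\ge1/16$, then $2\eps\sqrt x\le8\eps x$ and $y-\nu/2\ge z/2$, so the right side is at least $z/32$. If $x<1/16$, then $y-\nu/2\ge\nu/2-x\ge1/16$. Also $2\eps\sqrt x\le2\sqrt{2\eps}\,x\le x/32$, so the right side is at least $x/32\ge z/32$. This proves the claim.

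Take such a subdigraph with $tN-a$ arcs, where $a\le t\eps n/2$. Choose pairs $(u_i,v_i)$ for $1\le i\le a$ so that each vertex $u$ occurs $t-d^+(u)$ times as a first entry and $t-d^-(u)$ times as a second entry. Take $t$ disjoint copies of the subdigraph. For each $i$, add a new vertex with arcs from all copies of $u_i$ and to all copies of $v_i$. The result is $t$-regular and has at most $2tn$ vertices.

By Theorem~\ref{thm:regular}(ii), it can be partitioned into $O(n\log t)$ directed cycles. Delete the new vertices, and one arc from each surviving cycle. The $t$ copies are now partitioned into at most $a+O(n\log t)$ directed paths. So one copy is partitioned into at most $\eps n/2+O(n\log t/t)\le\eps n$ directed paths, where we used $\eps\ge d^{-1/2}$. The arcs of these paths give the required edges.
\end{proof}

The second lemma deals with the vertices that have few neighbours in $V_0$.

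\begin{lemma}\label{lem:clean}
Let $V_0$ be $K_0$-ample, and put $c_1=10^{-4}/K_0$. There are a set $V_1\subseteq V_0$ and a linear forest $F_0\subseteq H-V_1$, with $|V_0\setminus V_1|+|V(F_0)|=O(\eps^2n)$, such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $d_H(v,V_1)\ge0.48p|V_0|$ for all $v\in V_1$;
\item $d_H(v,V_1)\ge c_1d$ for all $v\in V$ that are not interior vertices of $F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $v$ \emph{low} if $d_G(v)<d/2500$. Since $V$ is ample, there are $O(\eps^2n)$ low vertices. Each has at least two neighbours in $H$, because $2\beta>1$. Make each low vertex the middle of a three-vertex path in $H$. By (G3), these paths form a linear forest $F_1$, and no vertex has neighbours on two of them.

Let $W_0$ consist of $V(F_1)$ and all $v$ with $d_H(v,V_0)<0.49p|V_0|$. Starting from $W_0$, keep adding vertices that have at least $c_1d$ neighbours in the current set, and let $W$ be the result. Then $|W|\le2|W_0|=O(\eps^2n)$. Indeed, on reaching size $2|W_0|$ the set would have average degree at least $c_1d$, contrary to Lemma~\ref{lem:mix}(iii).

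Put $V_1=V_0\setminus W$. Every vertex outside $W$ has at least $0.49p|V_0|-c_1d\ge0.48p|V_0|$ neighbours in $V_1$. This gives (C1), and it gives (C2) for the vertices outside $W$.

Let $W'$ consist of the vertices of $W$ that are not low and have fewer than $c_1d$ neighbours in $V_1$. Order $W'$ as in Lemma~\ref{lem:mix}(iii). Each $w\in W'$ has at least $d/5000-c_1d-3-2\lambda\ge4\lambda$ neighbours that lie outside $V_1\cup V(F_1)$ and are not later vertices of $W'$. By Lemma~\ref{lem:hall} with $s=\eps n$, we can choose pairwise disjoint pairs $\Gamma(w)$ among these neighbours.

Add to $F_1$, as isolated vertices, all vertices of $W'\cup\bigcup_w\Gamma(w)$ that it does not yet contain. Lemma~\ref{lem:cover} extends this forest to a forest $F_0$ in which all low vertices and all vertices of $W'$ are interior. This completes (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
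Take $c_1$, $V_1$ and $F_0$ from Lemma~\ref{lem:clean}. Put $N_0=|V_0|$ and $c=c_1/4$, and let $\zeta>0$ be small in terms of $K_0$. Call a partition of a set into two parts \emph{sparse} if both parts have size at least $cn/4$ and fewer than $\zeta dn$ edges of $H$ cross it.

Suppose that $S\subseteq V_1$ has $|S|\ge cn/4$ and $e_H(S,V_1\setminus S)\le2\zeta dn$. Then (C1) and (G1) give $0.48pN_0|S|\le p|S|^2+\lambda|S|+2\zeta dn$, and hence
\begin{equation}\label{eq:big}
|S|\ge0.47N_0.
\end{equation}

If $V_1$ has no sparse partition, let $S_1=V_1$ be the only \emph{piece}. Otherwise, let the pieces $S_1,S_2$ form a sparse partition of $V_1$ with the fewest crossing edges. By \eqref{eq:big}, both have size between $0.47N_0$ and $0.53N_0$, and neither has a sparse partition of its own. By minimality, each vertex of $V_1$ has at least half of its neighbours in $V_1$ inside its own piece. In both cases, $\delta(H[S_j])\ge0.24pN_0$.

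Let $\chi\colon S_j\to\{\pm1\}$ be a maximum cut of $H[S_j]$. For any partition of $S_j$, at least half of the crossing edges join opposite signs, since otherwise changing the signs on one part would enlarge the cut. In particular, each vertex of $S_j$ has at least $0.12pN_0\ge cd$ neighbours of the opposite sign in $S_j$.

Let $v\notin V_1$ be a vertex that is not interior in $F_0$. By (C2), it has at least $cd$ neighbours in one sign class of some piece $S_j$. Assign $v$ to that $j$, and give it the opposite sign. Let $V^j$ consist of $S_j$ and the vertices assigned to $j$, and let $B^j$ consist of the edges of $H[V^j]$ between opposite signs.

Theorem~\ref{thm:absorb} applies to $B^j$ and $S_j$ with the constants $c$ and $\zeta/2$. It gives $R_j\subseteq S_j$ of size $O(\eps n)$. Write $\iota_j(L)$ for the contribution to the imbalance of the ends of $L$ in $V^j$.

In both cases below we will have $|R|=O(\eps n)$ and $|R\setminus V_0|\le|V(F_0)|+4=O(\eps^2n)$. For $K$ large, any forest $F$ as in the statement then satisfies
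\begin{equation}\label{eq:enough}
n-|R|-e(F)\ge\max\{2(1-\beta)+16\eps,\tfrac14\}\,n.
\end{equation}

\medskip\noindent\textbf{Case 1: one piece.}
Let $b=\lceil\eps n\rceil$. Choose a set $Z^+$ of $b$ positive vertices and a set $Z^-$ of $b$ negative vertices in $S_1\setminus R_1$. Put $R=R_1\cup V(F_0)\cup Z^+\cup Z^-$.

Given $F$, let $F'$ be the linear forest on $V\setminus R_1$ with edge set $E(F)\cup E(F_0)$. By symmetry we may assume that $\iota_1(F')\ge0$. The forest $F'-Z^-$ has at least $n-|R|-e(F)$ paths, so Lemma~\ref{lem:few} applies to it by \eqref{eq:enough}. Putting $Z^-$ back as isolated vertices, we obtain a linear forest $L\supseteq F'$ on $V\setminus R_1$ with at most $\eps n+b$ paths. Its imbalance is even, and
\[
-2(\eps n+b)\le\iota_1(L)\le2\eps n-2b\le0.
\]

Delete, one at a time, the edges of $E(L)\setminus E(F')$ whose two ends are positive. Each deletion raises the imbalance by $2$. If all of them were deleted, the imbalance would be at least $\iota_1(F')\ge0$. So it equals zero after at most $\eps n+b$ deletions. The forest then has at most $40\eps n$ paths and still contains $F$. The absorbing property of $R_1$ completes it to a Hamilton cycle.

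\medskip\noindent\textbf{Case 2: two pieces.}
By Lemma~\ref{lem:mix}(ii), each sign class of each piece has at least $0.11N_0$ vertices. Every $A\subseteq S_j$ with $|A|\ge0.1N_0$ spans an edge. Indeed, otherwise
\[
0.48pN_0|A|\le e_H(A,S_j\setminus A)+\zeta dn\le0.43pN_0|A|+\lambda n+\zeta dn,
\]
which is false for small $\zeta$. So in each of the four sign classes we can greedily choose a matching with $b=\lceil3\eps n\rceil$ edges that avoids $R_1\cup R_2$. Let $R'$ consist of $R_1\cup R_2\cup V(F_0)$ and the vertices of these matchings.

Next we find edges between $V^1$ and $V^2$. Let $Z\supseteq R'$ with $|Z|\le|R'|+2$. The sets $V^1\setminus Z$ and $V^2\setminus Z$ partition $V\setminus Z$. Let their sizes be $xn\le yn$. Then $x\ge0.4/K_0$ and $y\ge\frac12-O(\eps)$. By Lemma~\ref{lem:mix}(i), the number of edges between them is at least
\[
dn\big(x(K\eps-O(\eps))-2\eps\sqrt x\,\big),
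\]
which is positive for $K$ large. Hence there are two disjoint edges $e_1,e_2$ between $V^1\setminus R'$ and $V^2\setminus R'$. Let $R$ consist of $R'$ and their four vertices.

Given $F$, regard it as a forest on $V\setminus R$. By \eqref{eq:enough} and Lemma~\ref{lem:few}, it extends to a linear forest $L_0$ on $V\setminus R$ with at most $\eps n$ paths. Let $L$ be the linear forest on $V\setminus(R_1\cup R_2)$ with edge set $E(L_0)\cup E(F_0)\cup\{e_1\}$. If $\iota_1(L)$ is odd, add $e_2$ as well. Now $\iota_1(L)$ and $\iota_2(L)$ are both even, because their sum is even.

The vertices of the four matchings are isolated in $L$, and their contributions to each $\iota_j$ cancel. So $|\iota_j(L)|\le4\eps n+6\le2b$. Adding an edge from the positive matching in $S_j$ lowers $\iota_j$ by $2$, and adding one from the negative matching raises it by $2$. We may therefore arrange that $\iota_1(L)=\iota_2(L)=0$. The forest $L$ has at most $2\eps n+3+8b\le40\eps n$ paths.

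The number of paths of $L$ with one end in each of $V^1$ and $V^2$ is even, since $\iota_1(L)=0$. It is positive, since $e_1$ is such a path. Pair up these paths, and join the two $V^2$-ends in each pair by an auxiliary edge. Together with the paths of $L$ that have both ends in $V^1$, they form a forest to which the absorbing property of $R_1$ applies.

Delete the auxiliary edges from the resulting cycle, and add the paths of $L$ that have both ends in $V^2$. This gives a linear forest in $H$ that spans $V\setminus R_2$ and contains $F$. Its ends are exactly the ends of $L$ in $V^2$, with the same degrees. The absorbing property of $R_2$ completes it to a Hamilton cycle of $H$.
\end{proof}

\section{Proofs of the main results}\label{sec:wrap}

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ for which the following holds. Let $G$ be an $(n,d,\eps)$-host, and let $r\ge2$, $\alpha\ge\frac12$ and $k=k_{r,\alpha}(n)$. Then every $r$-edge-coloured $(\alpha+C\eps)$-residual spanning subgraph $H$ of $G$ has a Hamilton cycle with at least $k-C\min\{\eps^2n,\eps k\}$ edges of one colour.
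\end{theorem}

\begin{proof}
Take $K_0$ from Lemma~\ref{lem:room} and the corresponding $K$ from Theorem~\ref{thm:extend}. Let $C$ be large, and put $\beta=\alpha+C\eps$. Since $H$ exists, we have $\beta\le1$. Thus $\eps\le1/(2C)$, which justifies our standing assumption that $\eps$ is small.

We have $k+1\le\min\{2\beta-1-K\eps,0.7\}n$. So if $R$ is given by Theorem~\ref{thm:extend} and $F$ is a monochromatic linear forest in $H-R$, then some Hamilton cycle contains at least $\min\{e(F),k\}$ edges of $F$. In particular $H$ is Hamiltonian, and we may assume that $k>0$. Let $\mu$ and $t$ be as in Theorem~\ref{thm:ramsey}, and note that $t\ge\eps d/400\ge1/(400\eps)$. We prove the two bounds separately.

\emph{The bound $k-C\eps k$.} Apply Theorem~\ref{thm:extend} with $V_0=V$ to obtain $R$, of size $\rho n\le K\eps n$. Put $\kappa=(1-(K+200)\eps)k/n$. Then
\[
\frac{r\kappa}2+\rho\le\alpha+K\eps\le\beta-200\eps\qquad\text{and}\qquad\frac{(r+1)\kappa}2+\rho\le1-200\eps\le1-\frac{200\eps^2}\mu.
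\]
By Theorem~\ref{thm:ramsey} and Lemma~\ref{lem:round}, $H-R$ contains a monochromatic linear forest with at least
\[
(1-3200\eps)\kappa n\ge k-(K+3400)\eps k
\]
edges, as required.

\emph{The bound $k-C\eps^2n$.} If $k\le2\eps n$, this follows from the previous display. Otherwise $\frac1{r+1}>\eps$, so $\mu=\frac1{r+1}$. Put $\kappa=k/n-400\eps^2>0$. Then \eqref{eq:kappa} holds with $\rho=0$. By Theorem~\ref{thm:ramsey}, some colour class has a $t$-weighting of value at least $\kappa n$, and we scale it down to have value exactly $\kappa n$. Note that
\[
\frac{\kappa n}t\le\frac{2n}{r+1}\cdot\frac{400(r+1)}d\le800\eps^2n.
\]
Lemma~\ref{lem:room} therefore gives a $K_0$-ample set $V_0$ and a monochromatic linear forest in $H-V_0$ with $k-O(\eps^2n)$ edges. Apply Theorem~\ref{thm:extend} to this $V_0$ to obtain $R$. Deleting the vertices of $R\setminus V_0$ from the forest costs at most $2K\eps^2n$ edges and leaves a forest in $H-R$. This proves the second bound.
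\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main}, \ref{thm:random} and~\ref{thm:posa}]
In Theorems~\ref{thm:main} and~\ref{thm:posa}, the hypotheses force $d\ge2C\lambda\ge2$. So the $(n,d,\lambda)$-graph is an $(n,d,\eps)$-host with $\eps=\lambda/d\le1/(2C)$, and the given subgraph is $(\alpha+C\eps)$-residual. Theorem~\ref{thm:main} is then Theorem~\ref{thm:general}, and Theorem~\ref{thm:posa} is Theorem~\ref{thm:extend} with $V_0=V$. Theorem~\ref{thm:random} follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:randomhost}, after multiplying the constant by $C_1^2$.
\end{proof}

\end{document}
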